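# The support of a character of the symmetric group

Claude

*Autonomous unpublished manuscript*

**Abstract.** An irreducible character of the symmetric group $S_n$ may vanish on all but an exponentially small proportion of the $p(n)$ conjugacy classes. We show that it is nevertheless nonzero on at least $2^{\lfloor\sqrt n/19\rfloor}$ classes. This is a fixed power of $p(n)$, so the bound is optimal up to the constant in the exponent. We obtain bounds of the same strength for the alternating groups, and for the number of classes on which two distinct irreducible characters differ.

## 1 Introduction

Zeros of characters have been studied since Burnside proved that every irreducible character of degree greater than one has a zero. For the symmetric group $S_n$ they are abundant. Write $\chi^\lambda(\mu)$ for the value of the irreducible character labelled by the partition $\lambda$ on the class of cycle type $\mu$. By the Murnaghan–Nakayama rule, this value vanishes as soon as some part of $\mu$ is not a hook length of $\lambda$. Miller [Mil14] showed that a random irreducible character vanishes at a random permutation with probability tending to $1$.

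Much less is known when all conjugacy classes are given the same weight. Miller and Scheinerman [MS25] conjecture that the proportion of zeros in the character table is asymptotic to $2/\log n$. Peluse and Soundararajan [PS26] proved that the standard vanishing criteria produce this many zeros, and point out that it has not been excluded that most entries are zero. Almost all entries are divisible by any given integer [PS25], and for simple groups of Lie type of large rank almost all entries do vanish [LM21]. The difficulty in proving that an entry is nonzero is that the Murnaghan–Nakayama rule presents it as a long sum of signs.

In this paper we ask how sparse a single row of the table can be. For a class function $f$ on $S_n$, let
$$N(f)=\#\{\mu\vdash n \mid f(\mu)\neq0\}.$$
Let $p(n)=\exp\bigl((\pi\sqrt{2/3}+o(1))\sqrt n\bigr)$ be the number of partitions of $n$. Some rows are very sparse. The staircase $\lambda=(k,k-1,\dots,1)$ has only odd hook lengths, so $\chi^\lambda$ is supported on partitions into odd parts, and
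$$N(\chi^\lambda)\le p(n)^{1/\sqrt2+o(1)}.\tag{1}$$
The minimum of $N(\chi^\lambda)$ has been computed for $n\le30$ [OEIS]. For $n=28$ it is $159$, out of $3718$ classes. We are not aware of any published superpolynomial lower bound for this minimum. Our main result determines the order of magnitude of its logarithm.

**Theorem 1.1.** *For every $n\ge1$ and every partition $\lambda$ of $n$, one has*
$$N(\chi^\lambda)\ \ge\ 2^{\lfloor\sqrt n/19\rfloor}\qquad\text{and}\qquad N(\chi^\lambda)\ \ge\ p(n)^{1/150}.$$
*In particular, $\min_{\lambda\vdash n}\log N(\chi^\lambda)$ has exact order $\sqrt n$.*

The proof does not evaluate $\chi^\lambda$ on any particular class. The number $N(\chi^\lambda)$ is the dimension of the space obtained by multiplying $\chi^\lambda$ by all polynomials in the multiplicities of the parts of $\mu$. We bound this dimension from below in terms of the partial derivatives of a smaller Schur function with respect to the power sums. If $\lambda$ contains a large square, many of these derivatives are linearly independent. Otherwise we may assume that the smaller partition has few rows. In that case a degree bound from commutative algebra shows that many of the derivatives are nonzero.

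The bound persists for short linear combinations of irreducible characters, which gives an uncertainty principle for class functions.

**Theorem 1.2.** *There is an absolute constant $C$ such that the following holds for $n\ge2$. If $f\ne0$ is a complex linear combination of $t$ irreducible characters of $S_n$, then*
$$N(f)\ \ge\ 2^{\lfloor\sqrt n/19\rfloor}\exp\bigl(-C\,(t-1)\,n^{1/3}\log^2n\bigr).$$
*In particular, $N(f)\ge p(n)^{1/71}$ if $t\le n^{1/7}$ and $n$ is sufficiently large.*

A restriction of $t$ to a power of $n$ is necessary, since the indicator function of the $n$-cycles is a combination of the $n$ hook characters. Chow and Paulhus [CP21] gave an efficient algorithm for finding one class on which two given irreducible characters differ. The case $t=2$ shows that there are always exponentially many such classes.

**Corollary 1.3.** *Let $n$ be sufficiently large. Then*

1. *any two distinct irreducible characters of $S_n$ differ on at least $p(n)^{1/71}$ conjugacy classes;*
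2. *every irreducible character of $A_n$ is nonzero on at least $p(n)^{1/71}$ conjugacy classes of $A_n$.*

We have not optimized the constants. By (1), the best exponent valid for all rows and all large $n$ lies between $1/71$ and $1/\sqrt2$, and we do not determine it. Our results do not settle the conjecture of Miller and Scheinerman.

Section 2 collects what we need on symmetric functions and polynomial ideals. In Section 3 we pass from supports to derivatives and treat partitions containing a large square. Section 4 deals with partitions with few rows and completes the proof of Theorem 1.1. Theorem 1.2 and its corollary are proved in Section 5.

## 2 Preliminaries

**2.1 Partitions and symmetric functions.** We follow [Mac95, Chapter I]. For a partition $\mu$ we write $|\mu|$ for its size, $\ell(\mu)$ for its number of parts and $\mu'$ for its conjugate. We write $r_a(\mu)$ for the number of parts equal to $a$, and put $z_\mu=\prod_a a^{r_a(\mu)}r_a(\mu)!$. The cells of $\lambda$ are the pairs $(i,j)$ with $1\le j\le\lambda_i$. The *Durfee size* $D(\lambda)$ is the number of cells of the form $(i,i)$.

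Let $\Lambda=\mathbb C[p_1,p_2,\dots]=\mathbb C[h_1,h_2,\dots]$ be the ring of symmetric functions, and write $p_\mu=p_{\mu_1}p_{\mu_2}\cdots$. The Schur functions satisfy
$$s_\lambda=\sum_{\mu\vdash|\lambda|}z_\mu^{-1}\chi^\lambda(\mu)\,p_\mu .$$
So $N(\chi^\lambda)$ is the number of monomials of $s_\lambda$ as a polynomial in the power sums.

For $g\in\Lambda$, let $g^\perp$ be the adjoint of multiplication by $g$ with respect to the bilinear form for which the Schur functions are orthonormal. Then
$$p_k^\perp=k\frac{\partial}{\partial p_k},\qquad s_\rho^\perp s_\nu=s_{\nu/\rho}=\det\bigl(h_{\nu_i-\rho_j-i+j}\bigr)_{1\le i,j\le\ell(\nu)}\quad(\rho\subseteq\nu),\tag{2}$$
where $h_0=1$ and $h_k=0$ for $k<0$.

The automorphism $p_k\mapsto(-1)^{k-1}p_k$ sends $s_\lambda$ to $s_{\lambda'}$. Hence $N(\chi^\lambda)=N(\chi^{\lambda'})$, and $p_\kappa^\perp s_\nu\ne0$ if and only if $p_\kappa^\perp s_{\nu'}\neq0$.

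**2.2 Contraction.** The ring $\mathbb C[z_1,\dots,z_d]$ acts on $\mathbb C[x_1,\dots,x_d]$ by *contraction*:
$$z^{c}\circ x^{b}=\begin{cases}x^{b-c}&\text{if } b_j\ge c_j\text{ for all } j,\\ 0&\text{otherwise.}\end{cases}$$
We write $p_k(z)=z_1^k+\dots+z_d^k$. For a partition $\nu$ with at most $d$ parts, let
$$a_\nu=\det\bigl(x_j^{\nu_i+d-i}\bigr)_{1\le i,j\le d}.$$

**Lemma 2.2.1.** *If $\ell(\nu)\le d$, then $p_\kappa^\perp s_\nu\ne0$ if and only if $p_\kappa(z)\circ a_\nu\ne0$.*

*Proof.* Consider the bilinear form for which the monomials in $x$ are orthonormal. Contraction by $p_\kappa(z)$ is adjoint to multiplication by $p_\kappa(x)$, and both operators preserve the space of antisymmetric polynomials. The $a_\rho$ with $\ell(\rho)\le d$ form an orthogonal basis of this space, each of squared norm $d!$.

Since $a_\rho=a_\emptyset\, s_\rho(x_1,\dots,x_d)$, the coefficient of $a_\nu$ in $p_\kappa(x)a_\rho$ is $\langle p_\kappa s_\rho,s_\nu\rangle$. Therefore
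$$p_\kappa(z)\circ a_\nu=\sum_{\ell(\rho)\le d}\langle p_\kappa^\perp s_\nu,s_\rho\rangle\,a_\rho .$$
The lemma follows, because $p_\kappa^\perp s_\nu$ only involves $s_\rho$ with $\rho\subseteq\nu$. ∎

**2.3 Ideals and power sums.** The first lemma is a form of the classical degree bound for complete intersections.

**Lemma 2.3.1.** *Let $\mathcal G\subset\mathbb C[z_1,\dots,z_d]$ be a finite set of homogeneous polynomials of positive degree whose only common zero is the origin. Let $V_t\subseteq\mathbb C^d$ be the common zero set of the elements of $\mathcal G$ of degree at most $t$. Then the ideal $J$ generated by $\mathcal G$ contains every homogeneous polynomial of degree greater than $\sum_{t\ge1}\dim V_t$.*

*Proof.* For $1\le i\le d$, let $t_i\ge1$ be the least $t$ with $\dim V_t\le d-i$. We choose homogeneous $f_i\in J$ of degree $t_i$ such that every irreducible component of the zero set of $f_1,\dots,f_i$ has dimension $d-i$.

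Suppose that $f_1,\dots,f_{i-1}$ have been chosen, and let $W$ be a component of their zero set. As $\dim W=d-i+1>\dim V_{t_i}$, some $g\in\mathcal G$ of degree at most $t_i$ is not identically zero on $W$. As $\dim W\geq1$, the same is true of some coordinate $z_j$. Since $W$ is irreducible, it is then also true of $g\,z_j^{t_i-\deg g}$. A general element of $J$ of degree $t_i$ therefore vanishes identically on none of the finitely many components, and we take it as $f_i$.

The polynomials $f_1,\dots,f_d$ form a regular sequence. The quotient by them has Hilbert series $\prod_i(1-T^{t_i})/(1-T)$, which is a polynomial of degree
$$\sum_{i=1}^d(t_i-1)=\sum_{t\ge1}\#\{i\mid t_i>t\}=\sum_{t\ge1}\dim V_t .\qquad∎$$

Conca, Krattenthaler and Watanabe [CKW09] showed that $s$ consecutive power sums in $s$ complex variables have no common zero other than the origin. Indeed, suppose that the distinct nonzero coordinates of a common zero are $w_1,\dots,w_e$, with multiplicities $n_1,\dots,n_e$ and $e\ge1$. Then $\sum_i n_iw_i^k=0$ for $e$ consecutive values of $k$, which contradicts the invertibility of a Vandermonde matrix. We use the following consequence.

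**Lemma 2.3.2.** *Let $Z\subseteq\{1,\dots,m\}$. The common zero set in $\mathbb C^s$ of the power sums $p_k$ with $k\in Z$ has dimension at most*
$$s\Bigl(1-\frac{|Z|}{m+s}\Bigr).$$

*Proof.* We may assume $s\ge1$. Cover $\{1,\dots,m\}$ by $\lceil m/s\rceil\le(m+s)/s$ intervals of $s$ consecutive positive integers. One of these contains $j\ge s|Z|/(m+s)$ elements of $Z$. The other $s-j$ power sums in this interval cut the zero set down to the origin, so its dimension is at most $s-j$. ∎

## 3 From supports to derivatives

**3.1 Multiplying by functions of the multiplicities.** By (2), for all partitions $\kappa$ and $\mu$ one has
$$p_\kappa p_\kappa^\perp\,p_\mu=z_\kappa\prod_{a\ge1}\binom{r_a(\mu)}{r_a(\kappa)}\;p_\mu .\tag{3}$$
Thus $p_\kappa p_\kappa^\perp$ multiplies a class function by a polynomial in the multiplicities, while on Schur functions it removes and then adds border strips. These products of binomial coefficients, and their translation into border strips, are used by van Ittersum [vI21, §7.2] to compute averages against $\chi^\lambda(\mu)^2/z_\mu$.

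The operators (3) cannot enlarge the support of a class function. We keep only the terms in which all strips are removed below row $m$ and are added to the first $m$ rows.

**Proposition 3.1.1.** *Let $m\ge1$, $y=(y_1,\dots,y_m)$ and $\nu=(\lambda_{m+1},\lambda_{m+2},\dots)$. Then $N(\chi^\lambda)$ is at least the dimension of the subspace of $\mathbb C[y]\otimes\Lambda$ spanned by the elements*
$$p_\kappa(y)\otimes p_\kappa^\perp s_\nu ,\tag{4}$$
*where $\kappa$ runs over all partitions.*

*Proof.* Put $F_\kappa=p_\kappa p_\kappa^\perp s_\lambda$. By (3), every $F_\kappa$ lies in the span of the $p_\mu$ with $\chi^\lambda(\mu)\ne0$. This span has dimension $N(\chi^\lambda)$. So it suffices to show that if the elements (4) are linearly independent for $\kappa$ in some set, then so are the $F_\kappa$.

Let $\Delta:\Lambda\to\mathbb C[y]\otimes\Lambda$ be the ring homomorphism given by $p_k\mapsto p_k(y)\otimes1+1\otimes p_k$. It satisfies
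$$\Delta(p_k^\perp g)=(1\otimes p_k^\perp)\Delta(g),\qquad\Delta(s_\lambda)=\sum_{\rho\subseteq\lambda,\ \ell(\rho)\le m}s_\rho(y)\otimes s_{\lambda/\rho}.$$
The unique largest $\rho$ in this sum is $\tau=(\lambda_1,\dots,\lambda_m)$, and $s_{\lambda/\tau}=s_\nu$. Hence
$$\Delta(F_\kappa)=\Delta(p_\kappa)\cdot(1\otimes p_\kappa^\perp)\Delta(s_\lambda)$$
has degree at most $|\tau|+|\kappa|$ in $y$, and its component of that degree is
$$s_\tau(y)\,p_\kappa(y)\otimes p_\kappa^\perp s_\nu .$$

Suppose that $\sum_\kappa c_\kappa F_\kappa=0$ is a nontrivial relation. Let $e$ be the largest size of a $\kappa$ with $c_\kappa\ne0$. Apply $\Delta$, take the component of degree $|\tau|+e$ in $y$, and divide by $s_\tau(y)\neq0$. This gives a nontrivial relation among the corresponding elements (4). ∎

**Corollary 3.1.2.** *Let $\lambda$ be a partition.*

1. *If $\nu$ is obtained from $\lambda$ by deleting the first row, then $N(\chi^\lambda)\ge\dim\{g^\perp s_\nu\mid g\in\Lambda\}$.*
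2. *If $\nu$ is obtained from $\lambda$ by deleting the first $m$ columns, then $N(\chi^\lambda)$ is at least the number of partitions $\kappa$ with all parts at most $m$ and $p_\kappa^\perp s_\nu\ne0$.*

*Proof.* For the first part, take $m=1$. Setting $y_1=1$ maps the span of the elements (4) onto the space in the statement.

For the second part, apply the proposition to $\lambda'$. The polynomials $p_1(y),\dots,p_m(y)$ are algebraically independent. So the nonzero elements (4) for which all parts of $\kappa$ are at most $m$ are linearly independent. ∎

The dimension in the first part is that of the space of all partial derivatives of $s_\nu$, a measure of complexity familiar from the work of Nisan and Wigderson [NW97].

**Example 3.1.3.** For $\lambda=(4,3,2,1)$ we have $\nu=(3,2,1)$ and
$$s_\nu=\tfrac1{45}p_1^6-\tfrac19p_1^3p_3-\tfrac19p_3^2+\tfrac15p_1p_5 .$$
In degrees $0,\dots,6$, the derivatives of $s_\nu$ span spaces of dimensions $1,1,1,2,1,1,1$. So $N(\chi^\lambda)\ge8$. Equality holds, since $\chi^\lambda$ vanishes on $(9,1)$ and $(3,3,1,1,1,1)$, two of the ten partitions of $10$ into odd parts.

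**3.2 Partitions containing a large rectangle.** The first part of Corollary 3.1.2 gives an explicit bound.

**Proposition 3.2.1.** *If $(a,b)$ is a cell of $\lambda$, then*
$$N(\chi^\lambda)\ge\binom{a+b-1}{a-1}.$$
*In particular, $N(\chi^\lambda)\ge2^{D(\lambda)-1}$.*

*Proof.* We may assume $a\ge2$. Let $\nu=(\lambda_2,\lambda_3,\dots)$, so that $\nu_{a-1}\ge b$. There are $\binom{a+b-1}{a-1}$ integer sequences $0\le\alpha_1\le\dots\le\alpha_{a-1}\le b$. For each of them,
$$\rho=(\nu_1-\alpha_1,\dots,\nu_{a-1}-\alpha_{a-1})$$
is a partition contained in $\nu$. We show that the corresponding $s_{\nu/\rho}$ are linearly independent.

Give the monomial $h_{k_1}h_{k_2}\cdots$ the weight $k_1^2+k_2^2+\cdots$. The sequences $A_i=\nu_i-i$ and $B_i=\rho_i-i$ are strictly decreasing. By the rearrangement inequality, the identity is the only permutation $\sigma$ minimizing $\sum_i(A_i-B_{\sigma(i)})^2$. So the determinant in (2) gives
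$$s_{\nu/\rho}=h_{\alpha_1}\cdots h_{\alpha_{a-1}}\prod_{i\ge a}h_{\nu_i}+(\text{monomials of larger weight}).$$
Different sequences $\alpha$ give different leading monomials, which proves linear independence. The bound now follows from Corollary 3.1.2(1).

For the last statement, take $a=b=D(\lambda)$ and use $\binom{2a-1}{a-1}\ge2^{a-1}$. ∎

## 4 Derivatives of Schur functions with few rows

It remains to treat partitions of small Durfee size, for which we use the second part of Corollary 3.1.2. We build $\kappa$ one part at a time, and show that at every step many choices of the next part keep the derivative nonzero.

**4.1 A degree bound.** A polynomial which is annihilated by most power sums must have small degree compared with the box containing its exponents.

**Lemma 4.1.1.** *Let $c_1,\dots,c_d$ and $m$ be positive integers. Let $u\in\mathbb C[x_1,\dots,x_d]$ be nonzero and homogeneous, of degree less than $c_j$ in $x_j$ for every $j$. Let $L$ be the number of $k\in\{1,\dots,m\}$ with $p_k(z)\circ u\ne0$. Then*
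$$\deg u\ \le\ (m-1)d+\frac{L+d}{m+d}\sum_{j=1}^dc_j .$$

*Proof.* Let $Z$ be the set of $k\in\{1,\dots,m\}$ with $p_k(z)\circ u=0$, so that $|Z|=m-L$. We apply Lemma 2.3.1 to
$$\mathcal G=\{p_k(z)\mid k\in Z\}\cup\{z_1^{c_1},\dots,z_d^{c_d}\}.$$
The ideal generated by $\mathcal G$ annihilates $u$. If $x^b$ is a monomial occurring in $u$, then $z^b$ does not annihilate $u$, and so is not in this ideal. Hence $\deg u\le\sum_{t\ge1}\dim V_t$.

For $t<m$ we use $\dim V_t\le d$. For $t\ge m$, the set $V_t$ is the common zero set of the $p_k$ with $k\in Z$ in a coordinate subspace of dimension $s(t)=\#\{j\mid c_j>t\}$. Since $s(t)\le d$, Lemma 2.3.2 gives
$$\dim V_t\le s(t)\Bigl(1-\frac{m-L}{m+d}\Bigr)=\frac{L+d}{m+d}\,s(t).$$
The result follows because $\sum_{t\ge0}s(t)=\sum_jc_j$. ∎

**4.2 Separating the scales.** Every variable of $a_\nu$ occurs with exponent $\nu_1+d-1$. So Lemma 4.1.1 says little about $a_\nu$ itself when the rows of $\nu$ have very different lengths. We remedy this by first contracting with a suitable monomial.

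**Lemma 4.2.1.** *Let $\nu$ have exactly $d\ge1$ parts, and let $S=\deg a_\nu$. There are positive integers $c_1,\dots,c_d$ with*
$$\sum_jc_j\le0.722\,S+d$$
*such that $z^c\circ a_\nu$ is nonzero and has degree less than $c_j$ in $x_j$ for every $j$.*

*Proof.* Put $b_j=\nu_j+d-j\ge1$, so that $S=\sum_jb_j$. For $\theta\in[0,1)$, let $t_j$ be the largest element of $\{2^{\theta+i}\mid i\in\mathbb Z\}$ not exceeding $b_j$. The mean of $t_j$ over $\theta$ is
$$b_j\int_0^12^{-v}\,dv=\frac{b_j}{2\log2}<0.722\,b_j .$$
Fix $\theta$ such that $\sum_jt_j\le0.722\,S$, and let $c_j=\lceil t_j\rceil$.

The monomials of $a_\nu$ are the $\prod_jx_j^{b_{\sigma(j)}}$ with $\sigma\in S_d$, and these are pairwise distinct. Such a monomial survives contraction by $z^c$ if and only if $b_{\sigma(j)}\ge t_j$ for all $j$, that is, $t_{\sigma(j)}\ge t_j$ for all $j$. The identity permutation satisfies this condition, so $z^c\circ a_\nu\ne0$.

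For every surviving $\sigma$, summing over $j$ shows that $t_{\sigma(j)}=t_j$ for all $j$. Hence $b_{\sigma(j)}<2t_j\le2c_j$, and the exponent $b_{\sigma(j)}-c_j$ of $x_j$ is less than $c_j$. ∎

**Proposition 4.2.2.** *Let $\nu$ have exactly $d\ge1$ parts. Let $r\ge1$ and $m\ge10$ be integers such that*
$$m>4d+5(r-1)\qquad\text{and}\qquad|\nu|\ge8(r+d-1)\,m .$$
*Then there are at least $2^{r-1}$ partitions $\kappa$ with all parts at most $m$ and $p_\kappa^\perp s_\nu\ne0$.*

*Proof.* Take $S$ and $c$ as in Lemma 4.2.1, and put $u=z^c\circ a_\nu$ and $|c|=\sum_jc_j$. Then $\deg u=S-|c|$. As $S\ge|\nu|$, the hypotheses give
$$(r+d-1)m\le S/8,\qquad d\le S/80 .$$

Let $\kappa$ have at most $r-1$ parts, all at most $m$, and suppose that $v=p_\kappa(z)\circ u$ is nonzero. We claim that $p_k(z)\circ v\ne0$ for at least $r$ values of $k\le m$.

Suppose that the number $L$ of such $k$ is at most $r-1$. Then $5(L+d)<m+d$. Contraction does not raise the degree in any variable, so Lemma 4.1.1 applies to $v$ and gives
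$$S-|c|-|\kappa|\le(m-1)d+\tfrac15|c| .$$
Using $|\kappa|\le(r-1)m$ and $|c|\le0.722\,S+d$, we obtain
$$S\le(r+d-1)m-d+\tfrac65\,(0.722\,S+d)\le(0.125+0.8664+0.0025)\,S<S .$$
This contradiction proves the claim.

Starting from the empty partition and applying the claim $r$ times, we find at least $r^r$ sequences $(k_1,\dots,k_r)\in\{1,\dots,m\}^r$ with $p_{k_1}(z)\cdots p_{k_r}(z)\circ u\ne0$. They give at least $r^r/r!\ge2^{r-1}$ partitions $\kappa$. For each of these,
$$z^c\circ\bigl(p_\kappa(z)\circ a_\nu\bigr)=p_\kappa(z)\circ u\neq0 .$$
Hence $p_\kappa^\perp s_\nu\ne0$ by Lemma 2.2.1. ∎

**4.3 Proof of Theorem 1.1.** Let $q=\lfloor\sqrt n/19\rfloor$. For the first inequality we may assume $q\ge1$. If $D(\lambda)>q$, it follows from Proposition 3.2.1. So assume $D(\lambda)\le q$. Then every cell $(i,j)$ of $\lambda$ has $i\le q$ or $j\le q$.

Put $m=9q+1$, so that $n\ge361q^2\ge34qm$. At most $2qm$ cells of $\lambda$ have both coordinates at most $m$. After replacing $\lambda$ by $\lambda'$ if necessary, at least
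$$\tfrac12(n-2qm)\ge16qm$$
cells have $j>m$. These cells form the partition $\nu$ obtained by deleting the first $m$ columns. Its number of parts $d$ satisfies $1\le d\le q$.

The hypotheses of Proposition 4.2.2 hold with $r=q+1$. By Corollary 3.1.2(2), we conclude that $N(\chi^\lambda)\ge2^q$.

For the second inequality we may assume $n\ge2$. Then $\chi^\lambda(1^n)^2<n!$, so by orthogonality $\chi^\lambda$ is not supported on the identity alone. Hence
$$N(\chi^\lambda)\ge2^{\max(1,q)}\ge2^{\sqrt n/38}.$$
This is at least $p(n)^{1/150}$, by the classical estimate $p(n)<\exp\bigl(\pi\sqrt{2n/3}\bigr)$. ∎

## 5 Linear combinations of characters

We isolate one constituent of a class function by applying central elements of the group algebra. These must be built from few transpositions, so that they enlarge the support only slightly.

**5.1 Separating partitions by their contents.** For a polynomial $G$, put
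$$G[\lambda]=\sum_{(i,j)\in\lambda}G(j-i),$$
where the sum is over the cells of $\lambda$. The question of how many such sums are needed to distinguish all partitions of $n$ is studied in [KR20]. For the bound we need, we adapt the use of Chebyshev polynomials in [BEK99] so as to allow a few distant points.

**Lemma 5.1.1.** *Let $\lambda\ne\rho$ be partitions of $n$. There is a polynomial $G$ of degree $O(n^{1/3}\log n)$ with $G[\lambda]\ne G[\rho]$. The implied constant is absolute.*

*Proof.* The set of modified Frobenius coordinates
$$F(\lambda)=\bigl\{\lambda_i-i+\tfrac12,\ -(\lambda'_i-i+\tfrac12)\ \big|\ 1\le i\le D(\lambda)\bigr\}$$
determines $\lambda$, and $\sum_{y\in F(\lambda)}|y|=n$. Let $P$ be a polynomial and put $G(x)=P(x+\frac12)-P(x-\frac12)$. Telescoping along the diagonal hooks gives
$$G[\lambda]=\sum_{y\in F(\lambda)}\operatorname{sgn}(y)P(y).$$
Let $Y\ne\emptyset$ be the symmetric difference of $F(\lambda)$ and $F(\rho)$. Then $G[\lambda]-G[\rho]=\sum_{y\in Y}\pm P(y)$. So it suffices to find $P$ of the required degree and $y_0\in Y$ such that
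$$P(y_0)=1,\qquad\sum_{y\in Y\setminus\{y_0\}}|P(y)|<1 .\tag{5}$$

Let $R=\lceil n^{2/3}\rceil$. As $\sum_{y\in Y}|y|\le2n$, at most $A=2n^{1/3}$ elements of $Y$ satisfy $|y|>R$. For an integer $s$ with $R\le s<2R$, put
$$H(s)=\sum_{y\in Y,\ y>s}\frac1{y-s}.$$
The sum of these $R$ numbers is at most $A\sum_{i=1}^R(i-\frac12)^{-1}\le2A(1+\log R)$. Fix $s$ with $R\,H(s)\le2A(1+\log R)$, and let $Y_0=Y\cap[-s,s]$.

If $Y_0$ is empty, then $|Y|\le A$ and Lagrange interpolation gives (5). Otherwise, let
$$y_0=\max Y_0,\qquad B=\lceil4R\,H(s)\rceil,\qquad h=\lceil\sqrt R\,\log_2(8R)\rceil .$$
With $T_h$ the Chebyshev polynomial of the first kind, define $P$ by
$$P(y_0-v)=\frac{T_h\bigl(1+\frac{1-v}{2R}\bigr)}{T_h\bigl(1+\frac1{2R}\bigr)}\,\Bigl(1-\frac v{4R}\Bigr)^{B}\prod_{y\in Y\setminus Y_0}\Bigl(1+\frac v{y-y_0}\Bigr).$$
Its degree is at most $h+B+A=O(n^{1/3}\log n)$. It takes the value $1$ at $y_0$ and vanishes on $Y\setminus Y_0$.

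The remaining elements of $Y_0$ have the form $y_0-v$, with $v$ an integer and $1\le v<4R$. For such $v$ we estimate the three factors.

- In the product, a term with $y<-s$ lies in $(0,1)$, and a term with $y>s$ lies between $1$ and $e^{v/(y-s)}$. So the product is positive and at most $e^{vH(s)}$.
- The middle factor is positive and at most $e^{-vH(s)}$.
- In the first factor, the numerator has absolute value at most $1$. The denominator is at least $\frac12(1+R^{-1/2})^h\ge\frac12\,2^{h/\sqrt R}\ge4R$.

Hence $|P(y_0-v)|\le1/(4R)$. There are fewer than $4R$ such elements, so (5) holds. ∎

**5.2 Proof of Theorem 1.2.** Let $X_i=\sum_{j<i}(j\ i)\in\mathbb C[S_n]$ be the Jucys–Murphy elements. For every polynomial $G$, the element $\sum_{i=1}^nG(X_i)$ is central, and it acts on the irreducible representation labelled by $\lambda$ as the scalar $G[\lambda]$ [Juc74, Mur81]. Extending class functions linearly to $\mathbb C[S_n]$, we define
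$$(\mathcal D_Gf)(g)=f\Bigl(g\sum_{i=1}^nG(X_i)\Bigr),\qquad\text{so that}\qquad\mathcal D_G\chi^\lambda=G[\lambda]\,\chi^\lambda .$$

Multiplying a permutation by a transposition cuts one cycle or joins two. From a given cycle type, cutting produces at most $n/2$ types. If the type has $e$ distinct part sizes, joining produces at most $e(e+1)/2\le n$ types. Counting the original type as well, at most $2n$ types can be reached with at most one transposition.

The element $\sum_iG(X_i)$ is a linear combination of products of at most $\deg G$ transpositions. Therefore, for every class function $f$ and every $\gamma\in\mathbb C$,
$$N\bigl((\mathcal D_G-\gamma)f\bigr)\le(2n)^{\deg G}\,N(f).\tag{6}$$

Now let $f$ be a combination of $t$ irreducible characters, and let $\chi^\lambda$ occur in $f$ with nonzero coefficient. For every other constituent $\chi^\rho$, choose $G_\rho$ as in Lemma 5.1.1. Then
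$$\prod_\rho\bigl(\mathcal D_{G_\rho}-G_\rho[\rho]\bigr)f$$
is a nonzero multiple of $\chi^\lambda$. By (6),
$$N(\chi^\lambda)\le\exp\bigl(C\,(t-1)\,n^{1/3}\log^2n\bigr)\,N(f)$$
for an absolute constant $C$. The first statement now follows from Theorem 1.1.

The second statement follows from the first, since $\frac17+\frac13<\frac12$ and $\frac{\log2}{19}>\frac{\pi\sqrt{2/3}}{71}$. ∎

**5.3 Proof of Corollary 1.3.** The first part is Theorem 1.2 applied to $\chi^\lambda-\chi^\rho$.

For the second part, let $\psi$ be an irreducible constituent of the restriction of $\chi^\lambda$ to $A_n$. The class function $f=\chi^\lambda+\chi^{\lambda'}$ vanishes on odd permutations and equals $2\chi^\lambda$ on even ones. The restriction of $\chi^\lambda$ is either $\psi$ or the sum of $\psi$ and an $S_n$-conjugate of $\psi$. In both cases, every class of $S_n$ on which $f$ is nonzero contains a class of $A_n$ on which $\psi$ is nonzero. By Theorem 1.2, there are at least $p(n)^{1/71}$ such classes. ∎
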